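# The localization exponent of two interacting discrete time quantum walks at γ = π is one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two discrete time quantum walks that share a chain of random phases and acquire a phase γ when they meet. Simulations at γ = π were fitted by the law $\xi_2\sim\xi_1^{1.2}$, which relates the pair length $\xi_2$ to the single particle localization length $\xi_1$. We prove that the asymptotic exponent is 1. For every $\epsilon>0$ and large $\xi_1$, the wave packet is exponentially localized on the scale $\xi_1^{1+\epsilon}$, uniformly in time. The reason is a Bose–Fermi mapping that turns the leading part of the interaction into a gauge.

## I. Introduction

Disorder localizes a single particle in one dimension on a length $\xi_1$ [1]. Two interacting particles can travel together over a larger length $\xi_2$. Proposed exponents in $\xi_2\sim\xi_1^\alpha$ range from 1 to 2 [2,3], and computations show slow crossovers [4]. The rigorous results of Ref. [5] concern strong disorder or weak interaction and do not determine α.

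Discrete time quantum walks (DTQW) are a convenient setting for this question. Single random walks are known to localize [6], and for uniform phases all eigenstates share one localization length [7]. Malishava, Vakulchyk, Fistul and Flach [8] simulated two interacting walks (TIW) with the contact phase γ of Ref. [9]. At γ = π and $\xi_1\lesssim81$ they obtained $\alpha\approx1.2$. They also found that γ = π does not maximize $\xi_2$, and suspected a hidden symmetry there.

We identify this symmetry and prove that α = 1 at γ = π. We know of no published theorem that fixes the exponent for this model. The symmetry is an approximate version of Girardeau's mapping [10], which has been applied to Hamiltonian pairs at large Hubbard coupling [11].

The interaction left by the mapping is still of order one per localization length, so perturbation theory does not suffice. We grow the sample site by site, as in the theory of disordered wires [12]. The mean transmitted flux decreases, so it must be almost constant over some stretch. There the reflection is almost constant too, which excludes resonances. Without resonances the flux must be small.

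Section II states the model and the theorem. Section III collects estimates for one and two walks. Section IV contains the proof, and Sec. V the conclusions.

## II. Models

We write the walk on the directed edges $e_x=(x\to x+1)$ and $\bar e_x=(x+1\to x)$. The position of an edge is its endpoint. In the notation of Ref. [8], $e_{x-1}=|x,+\rangle$ and $\bar e_x=i|x,-\rangle$. One step is

$$
ue_{x-1}=z_x(\cos\theta\,e_x+i\sin\theta\,\bar e_{x-1}),\qquad
u\bar e_x=z_x(\cos\theta\,\bar e_{x-1}+i\sin\theta\,e_x).\tag{1}
$$

The $z_x$ are independent and uniform on the unit circle $\mathbb T$. Then $\xi_1=-1/\ln\cos\theta$ [7]. We put $\xi=\theta^{-2}$, so that $\xi_1\sim2\xi$ as $\theta\to0$.

The TIW step $U$ is $u\otimes u$, multiplied by $e^{i\gamma}$ when the two positions coincide. The initial state of Ref. [8] is bosonic, and its two positions have equal parity. Both properties are conserved. We call the normalized basis states $\{e,e'\}$ of this sector *configurations*. Those with both particles at $x$ are

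$$
s_x=\{e_{x-1},\bar e_x\},\qquad d_x^+=\{e_{x-1},e_{x-1}\},\qquad d_x^-=\{\bar e_x,\bar e_x\}.
$$

The initial state is $s_0$, and the $d_x^\pm$ are called doublons.

Let $\mathsf T$ reverse all edges. Then $u^T=\mathsf Tu\mathsf T$ and $U^T=\mathsf TU\mathsf T$, which we call reciprocity. With $\bar s_x=\mathsf Ts_x$ and $\eta=i\sin2\theta/\sqrt2$,

$$
\begin{aligned}
Us_x&=e^{i\gamma}z_x^2\left[\cos2\theta\,\bar s_x+\eta(d^+_{x+1}+d^-_{x-1})\right],\\
Ud_x^\pm&=e^{i\gamma}z_x^2\left[\cos^2\theta\,d^\pm_{x\pm1}-\sin^2\theta\,d^\mp_{x\mp1}+\eta\bar s_x\right].
\end{aligned}\tag{2}
$$

By parity, every configuration other than a doublon occupies two different bonds. Identify it with the fermion state $e\wedge e'$, where $e$ is on the left bond. If the positions differ, a step preserves this order, so $U$ acts as $u\wedge u$. At contact,

$$
(u\wedge u)s_x=-z_x^2\bar s_x.\tag{3}
$$

At γ = π the leading terms of (2) and (3) agree. **The TIW is then a pair of free fermions, coupled to doublons with amplitude $O(\theta)$.**

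Let $p_{ij}(t)$ be the position distribution of $U^ts_0$, and define

$$
\xi_2^2=\mathbb E\sup_t\sum_{i,j}(i^2+j^2)\,p_{ij}(t).
$$

Up to a constant, $\xi_2$ bounds the mean of each width $\sigma_1,\sigma_\parallel,\sigma_\perp$ of Ref. [8] at all times.

**Theorem.** *For every $\epsilon>0$ there are $\theta_0,C,c>0$ with the following property. Let $0<\theta\le\theta_0$ and $|\gamma-\pi|\le\theta^2$. For every configuration $\mathbf x$ with positions $x_1,x_2$ and $D=\max(|x_1|,|x_2|)\ge1$,*

$$
\mathbb E\sup_t|\langle\mathbf x,U^ts_0\rangle|\le CD^2\exp\left(-cD/\xi_1^{1+\epsilon}\right).\tag{4}
$$

*Moreover $c\,\xi_1\le\xi_2\le\xi_1^{1+o(1)}$ as $\theta\to0$. In particular $\ln\xi_2/\ln\xi_1\to1$.*

## III. Anderson localization

Throughout, ξ is large. Integrals over $\mathbb T$ and arc lengths are normalized. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$.

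We write $X\prec Y$ if $\mathbb P(X>\xi^{a}Y)\le\xi^{-K}$ for all fixed $a,K>0$ and large ξ. We call $X$ *negligible* if $X\prec\xi^{-K}$ for every $K$. Let $N_0\in(\xi/2,\xi]$ be a power of two, and let $R=N_0\lceil\ln^2\xi\rceil$.

Two properties of the disorder are used repeatedly.

- Averaging a holomorphic function over $z_x$ sets $z_x=0$, which makes the site absorbing.
- The *rotation* $z_x\to e^{i\beta}z_x$, applied on any set of sites, preserves the law.

### A. Single particle DTQW

Close an interval $[a,m]$ by the mirrors $\bar e_{a-1}\mapsto z_{a-1}e_{a-1}$ and $e_m\mapsto z_{m+1}\bar e_m$. Call the resulting unitary $\bar u$ and its dimension $n_0$. Let $N_J$ count its eigenvalues in an arc $J$. The two arguments below follow Refs. [13] and [14].

**Lemma 1.**

*(a) Set any fixed collection of the $z_x$ in $\bar u$ to zero. For $t\ge0$, the $(e,e')$ entry of the $t$-th power of the result is $\int w^t\,d\mu$. Here $\|\mu\|\le q\le1$, the variable $q$ is invariant under a global rotation, and $\mathbb Eq\le Ce^{-\mathrm{dist}(e,e')/5\xi}$.*

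*(b) For arcs $J_1\subset\dots\subset J_k$, we have $\mathbb E\prod_i(N_{J_i}-i+1)_+\le\prod_in_0|J_i|$.*

*Proof.* Up to diagonal conjugation, $\bar u$ depends only on the round trip phases $z_xz_{x+1}$, which are independent and uniform. We may therefore give each edge its own uniform phase. Changing the phase of $e$ changes each $N_J$ by at most one. Averaging over it turns the spectral measure of $e$ into Lebesgue measure.

(a) An eigenvector φ carries no current, so it has the same modulus $a_x$ on $e_x$ and $\bar e_x$. By (1),

$$
a_x/a_{x-1}=\cos\theta/|1-\vartheta_x\sin\theta|,
$$

where $\vartheta_x$ is the phase of a round trip from $x$ into the chain on its right. At a fixed eigenvalue the $\vartheta_x$ are independent and uniform. If $e'$ lies $d$ bonds to the right of $e$, averaging over the phase of $e$ gives

$$
\mathbb E\sum_\phi|\phi(e)\phi(e')|=\left(\int\frac{\cos\theta\,dw}{|1-w\sin\theta|}\right)^d=\left(1-\tfrac14\theta^2+O(\theta^4)\right)^d.
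$$

Take for $q$ the average of this sum over the phases that are set to zero.

(b) Write $N_{J_1}=\sum_e\langle e,1_{J_1}(\bar u)e\rangle$. In the term $e$, resample the phase of $e$ in the other factors, at the cost of replacing $N_{J_i}$ by $N_{J_i}+1$. Average over the original phase and use induction. ∎

Now let $\Lambda=(m-R,m]$. From here on, $u$ without a subscript is the walk on Λ with a mirror on the left and $z_{m+1}=0$. Its eigenvalues $\zeta_b$ lie in the open disc, since an eigenvector vanishing on one bond vanishes everywhere. Put

$$
\varphi_w=(1-\bar wu)^{-1}\bar e_m,\qquad \tau(w)=\|\varphi_w\|^2,\qquad d\nu=\xi^{-2}\tau(w)\tau(\bar w)\,dw.
$$

Since $1-uu^*$ projects on $\bar e_m$, taking a trace gives

$$
\tau=\sum_b\mathcal P_b,\qquad \mathcal P_b(w)=\frac{1-|\zeta_b|^2}{|w-\zeta_b|^2}.
$$

Also $\int_J\tau$ is the average of $N_J$ over $z_{m+1}$. Lemma 1(b) and a rotation therefore give

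$$
\int_J\tau\prec1+\xi|J|\quad\text{uniformly in }J,\qquad \mathbb E\,\nu(\mathbb T)=n_0^2/\xi^2\le C\ln^4\xi.\tag{5}
$$

For a two-fermion source $v$, let $\chi^0(v)$ be the part of $(1-u\wedge u)^{-1}v$ with one particle on $e_m$. We view it as a state of the other particle.

**Lemma 2.** *Let $I\subset\Lambda$ be an interval with $|I|\le\xi$, and let $v=\sum_{x\in I}z_x^jf_x\bar s_x$ with $j\in\{0,2\}$. Suppose that $|f_x|\le C$ and that $f_x$ depends only on the $z_y$ with $y\in I$, $y<x$. Uniformly in functions $F$ holomorphic on the closed disc,*

$$
\|F(u)\chi^0(v)\|^2\prec|I|\int|F|^2\,d\nu.
$$

*Proof.* Every vector χ satisfies $\|\chi\|^2=\sum_{t\ge0}|(u^t\chi)(e_m)|^2$. For $\chi=\chi^0(v)$, the amplitudes in this sum are the nonnegative Fourier coefficients of

$$
h(w)=\left[\big((1-\bar wu)^{-1}\otimes(1-wu)^{-1}\big)v\right](e_m,e_m).
$$

Hence $\|F(u)\chi\|^2\le\int|Fh|^2$. It remains to bound $h$.

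Let $(A,B)$ be the values of $\varphi_w$ on $(e_{x-1},\bar e_{x-1})$, and $(A',B')$ those of $\varphi_{\bar w}$. The pair $(A,B)$ is propagated across $x$ by

$$
\frac1{\cos\theta}\begin{pmatrix}\bar wz_x&i\sin\theta\\-i\sin\theta&w\bar z_x\end{pmatrix}.
$$

By reciprocity and (1), the source $\bar s_x$ contributes to $h$, up to sign,

$$
z_x^{j-1}f_x(\bar wAB'-wA'B)/\cos\theta.\tag{6}
$$

A transfer matrix multiplies the $2p$-th moment of a vector by at most $1+C_p\theta^2$, because the term of order θ has mean zero. Products over at most ξ sites thus have bounded moments of all orders. So do their inverses, since the determinant is one.

Express (6) through the data at the left end of $I$. As $j-1=\pm1$, the coefficients are martingale differences. By Burkholder's inequality their sums over $I$ are $\prec|I|^{1/2}$.

These sums and the transfer matrices are trigonometric polynomials of degree $O(\xi)$ in $w$. Bernstein's inequality and a net make the bounds uniform in $w$. The transfer matrix bound also gives $|A|^2+|B|^2\prec\tau(w)/\xi$ on every bond. Thus $|h|^2\prec|I|\tau(w)\tau(\bar w)/\xi^2$. ∎

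Let $\rho_t$ be the amplitude to go from $e_0$ to $\bar e_0$ in $t$ steps through the half-line $x\ge1$. Put $p_j=\mathbb E|\rho_{2j+1}|^2$. The next lemma is a lattice form of the known inverse square tail of a reflected pulse [15].

**Lemma 3.** *If $\ln\xi\le H\le\xi^{1/25}$, then $p_j\ge c/(\xi H^2)$ for $0\le j\le H\xi$.*

*Proof.* The series $\rho=\sum\rho_tw^t$ satisfies $\rho=wz_1M(wz_1\rho')$. Here $\rho'$ belongs to the half-line $x\ge2$, and

$$
M(y)=\frac{y+i\sin\theta}{1-iy\sin\theta}.
$$

Let $M^k_l$ be the coefficient of $y^l$ in $M^k$. By Parseval, $|M^k_l|^2$ is a stochastic matrix. Different powers of $z_1$ are orthogonal. Iterating the recursion for the powers of ρ therefore gives $p_j=\mathbb P(\Sigma=j)$. Here $\Sigma=\sum_{n\ge1}k_n$, and $k_n$ is the Markov chain with this matrix and $k_0=1$.

On $\mathbb T$ we have $M^k=y^k[1+ik\sin\theta\,(y+\bar y)+O(k^2\theta^2)]$ for small $k\theta$. One step is thus within total variation $Ck^3\theta^3$ of one time unit of the chain that jumps to each of $k\pm1$ at rate $k^2\sin^2\theta$.

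The time integral $\Sigma'$ of the latter chain is the extinction time of a critical linear birth–death process. Hence

$$
\mathbb P(\Sigma'\le t)=\frac{t\sin^2\theta}{1+t\sin^2\theta}.
$$

This chain reaches the level $K=\lceil H^3\rceil$ with probability $1/K$. Its mean number of jumps before reaching $0$ or $K$ is $K-1$. Couple the two chains for $2H\xi$ steps. Outside an event of probability

$$
C(H^{10}\xi^{-1/2}+H^{-3})=o(H^{-2}),
$$

the variables Σ and $\Sigma'$, truncated at $2H\xi$, differ by $O(K^2)=o(\xi)$.

So $\mathbb P(j-\xi<\Sigma\le j)\ge cH^{-2}$ for $\xi\le j\le H\xi$. Finally, $p_0=\sin^2\theta$, and conditioning on $k_1=1$ gives $p_{i+1}\ge\cos^4\theta\,p_i$. These inequalities give the pointwise bound. ∎

### B. TIW

For finite $A\subset\mathbb Z$, define $u_A$ and $U_A$ by setting $z_x=0$ outside $A$ and keeping the edges that touch $A$. Let $\Pi_{\rm in}$ project on configurations with an edge that starts outside $A$. Let $\Pi_{\rm out}$ project on those with an edge that ends outside $A$.

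By rotation, $G=G_A=(1-U_A)^{-1}$ exists almost surely. Since $1-U_A^*U_A=\Pi_{\rm out}$ and $1-U_AU_A^*=\Pi_{\rm in}$,

$$
G^*\Pi_{\rm out}G=G+G^*-1=G\,\Pi_{\rm in}G^*.\tag{7}
$$

We average (7) by first replacing $U_A$ with $\varrho U_A$ and then letting $\varrho\uparrow1$, which gives upper bounds. It follows that $\Pi_{\rm out}G$ is isometric on the range of $\Pi_{\rm in}$, and that each configuration $\mathbf y$ satisfies

$$
\mathbb E\|\Pi_{\rm out}G\mathbf y\|^2\le1,\qquad \mathbb E\|\mathbf y^TG\,\Pi_{\rm in}\|^2\le1.\tag{8}
$$

The amplitudes in (8) are the $L^2$ sums of their path expansions.

The *separation* of a configuration is the distance between its particles. The distance between configurations is the maximum distance between their ordered positions. Part (a) below is a unitary form of an estimate in Ref. [16].

**Lemma 4.** *Fix $0<p<1$.*

*(a) Let $\mathsf K(z)$ be a matrix polynomial with $\mathsf K(0)=0$ and $\|\mathsf K\|\le1$ on the disc. Then*
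$$\int\|X(1-\mathsf K(z))^{-1}Y\|_2^p\,dz\le C\|X\|_2^p\|Y\|_2^p.$$
*In particular $\mathbb E|G(\mathbf x,\mathbf y)|^p\le C$.*

*(b) If $\mathrm{dist}(\mathbf x,\mathbf y)\ge D$, the free fermion Green function obeys $\mathbb E|G^0(\mathbf x,\mathbf y)|^p\le Ce^{-cD/\xi}$, with or without a mirror. If in addition $\mathbf x$ or $\mathbf y$ has separation at least $D$, then $\mathbb E|G_A(\mathbf x,\mathbf y)|^p\le C|A|e^{-cD/\xi}$.*

*Proof.* Kolmogorov's inequality bounds the $L^p$ quasinorm of the Cauchy transform of a measure on $\mathbb T$ by $C_p$ times its total variation. It extends to Hilbert space valued measures by pairing with a Gaussian vector.

(a) By the Herglotz theorem, $(1-\mathsf K)^{-1}$ is the Cauchy transform of a positive operator measure μ of total mass one. By Cauchy–Schwarz, $X\mu Y$ has Hilbert–Schmidt variation at most $\|X\|_2\|Y\|_2$. For the last claim, rotate all phases.

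(b) The free amplitudes are moments of convolutions of two measures from Lemma 1(a). Apply Kolmogorov's inequality to the global rotation.

For the interacting case, reciprocity lets us assume that $\mathbf y$ has the large separation. In $G\mathbf y=G^0\mathbf y+G(U_A-u_A\wedge u_A)G^0\mathbf y$, the difference acts only on the $s_x$. These lie at distance at least $D/2$ from $\mathbf y$. Cauchy–Schwarz proves the bound for $p=1/4$, and interpolation with (a) gives the other exponents. ∎

## IV. Analytical results for γ = π

All statements hold for $|\gamma-\pi|\le\theta^2$. Fix $0<\delta\le10^{-3}$ and put

$$
\ell=\lfloor\xi^{1-\delta}\rfloor,\qquad T=\xi^{1+36\delta},\qquad T_1=\lceil T\ln^2\xi\rceil.
$$

Constants may depend on δ.

### A. A moving wall

A subscript $m$ on $u$, $U$ or $G$ refers to $A=[1,m]$. Until Sec. IV E we take $4R\le m\le\xi^2$. Let $\mathcal F_m=\sigma(z_x:x\le m)$.

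The columns of the matrix $\mathcal I^w$ are the configurations made of $e_0$ and an edge with position in $[1,1+w]$. Let $\Pi_m$ project on configurations containing $e_m$, and define

$$
\psi_m=G_m\mathcal I^R,\qquad \chi_m=\Pi_m\psi_m.
$$

Thus $\chi_m$ is the transmitted wave, and $\|\chi_m\|\le1$. Each row $\psi_m(\mathbf y)$ is a martingale in $m$, with $\mathbb E\|\psi_m(\mathbf y)\|^2\le1$.

When a one-particle operator acts on the range of $\Pi_m$, it acts on the second particle, and the doublon component is dropped.

Let $\Pi^L$ project on configurations containing $\bar e_0$. Set $g_m=\operatorname{rank}\mathcal I^R-\|\Pi^L\psi_m\|_2^2$. By (7), $0\le g_m\le\|\chi_m\|_2^2$.

**Lemma 5.** *The mean $\mathbb Eg_m$ is nonincreasing. If $m'\ge m+T_1+2$, then*

$$
\sum_{t=1}^{T_1}\mathbb E\|\chi_m^T\mathsf Tu_m^{2t+1}\chi_m\|_2^2\le C\frac{T_1^2}{\xi}\,\mathbb E(g_m-g_{m'}).
$$

*Proof.* The martingale property gives $\mathbb E(g_m-g_{m'})=\mathbb E\|\Pi^L(\psi_{m'}-\psi_m)\|_2^2$. Keep only the rows indexed by the reversed sources $\mathsf T\mathcal I^R$. In them, keep the terms of degree two in $z_{m+1}$ and of positive degree in $z_{m+2}$.

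In such a term, one particle crosses $m+1$ once in each direction and the other never visits it. The excursion lasts $2j+3$ steps, during which the other particle evolves by $u_m$. By reciprocity, the contribution is

$$
z_{m+1}^2\cos^2\theta\;\rho'_{2j+1}\;\chi_m^T\mathsf Tu_m^{2j+3}\chi_m,
$$

where $\rho'$ belongs to the sites beyond $m+1$. Different $j$ have different degrees in the new phases and are orthogonal. Apply Lemma 3 with $H=T_1/\xi$. ∎

We measure resonances by

$$
\kappa_n=\sup_{\|\phi\|=1}\frac1\ell\sum_{k=0}^{\ell-1}\|\phi^T\mathsf Tu_n^{2k+1}\chi_n\|^2\le1.
$$

**Lemma 6.** *Let $I\subset(m-2R,m]$ be an interval of length $N\le\xi$. Let $f_x$ be $\mathcal F_x$-measurable with $|f_x|\le C$, and let $a$ be a constant with $|a|\le C\theta$. Put*

$$
Z=\sum_{x\in I}f_x\left[\psi_m(s_x)+a\psi_m(d_x^-)\right].
$$

*Then $\mathbb E\|Z\|^2\le CN\ln^2\xi$. If $\mathbb E\kappa_n\le\xi^{-c}$ and $\mathbb E\|\chi_n\|_2^2\le\xi^{o(1)}$ for $m-2R\le n\le m$, then $\mathbb E\|Z\|\le\xi^{-c'}\sqrt N$ for some $c'>0$.*

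*Proof.* Define

$$
v_n=\sum_{x\in I,\,x\le n}f_x(s_x+ad_x^-),\qquad Z_n=v_n^T\psi_n,\qquad \alpha_n=\Pi_nG_n\mathsf Tv_n.
$$

Since $\psi_n(s_n)=\psi_n(d_n^-)=0$, the sequence $Z_n$ is a martingale running from $0$ to $Z$.

*One step of the wall.* Let $\mathcal B$ be the part of $U_{n+1}\Pi_n$ that puts no particle on $e_{n+1}$. Apart from a doublon reflection of norm at most $\theta^2$, it reflects the first particle with amplitude $iz_{n+1}\sin\theta$ and applies $u_n$ to the second.

Opening the site $n+1$ changes a wave χ on $e_n$ into $\tilde\chi=\chi+\Pi_nG_n\mathcal B\tilde\chi$. By (7), $\|\tilde\chi-\chi\|\le2\theta\|\chi\|$. Since $Z_{n+1}-Z_n=v_n^TG_n\mathcal B\tilde\chi_n$, reciprocity gives

$$
\|Z_{n+1}-Z_n\|\le\theta\|\alpha_n^T\mathsf Tu_n\chi_n\|+C\theta^2\|\alpha_n\|.\tag{9}
$$

*Several steps.* Let $\mathcal L_k=\Pi_{n+k}G_{n+k}$, and let α be an $\mathcal F_n$-measurable vector in the range of $\Pi_n$. Since $G_n\alpha=\alpha$, averaging (7) over the new phases gives

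$$
\mathbb E\left[\|\Pi_{\rm out}G_{n+k}\alpha\|^2\mid\mathcal F_n\right]\le\|\alpha\|^2.\tag{10}
$$

Consider the paths with no reflection at sites beyond $n$. For each final configuration, they supply the term of minimal possible degree in the new phases. They are thus orthogonal to all other paths. They carry outgoing weight at least $\cos^{4k}\theta\,\|\alpha\|^2$. Their contribution $\mathcal L_k^b$ to $\mathcal L_k$ therefore satisfies

$$
\mathbb E\left[\|(\mathcal L_k-\mathcal L_k^b)\alpha\|^2\mid\mathcal F_n\right]\le2k\theta^2\|\alpha\|^2.\tag{11}
$$

On the new sites these paths have only right-moving components, which $\mathsf Tu_{n+k}$ pairs with amplitude $\sin\theta$. Consequently

$$
\|(\mathcal L_k^b\alpha)^T\mathsf Tu_{n+k}\mathcal L_k^b\chi_n\|\le\|\alpha^T\mathsf Tu_n^{2k+1}\chi_n\|+\theta\|\alpha\|.\tag{12}
$$

*Size of $\alpha_n$.* We have $\alpha_{n+1}=\mathcal L_1\alpha_n+f_{n+1}(\bar s_{n+1}+ad^+_{n+2})$, with $f=0$ outside $I$. The overlap of the two terms is $O(\theta\|\alpha_n\|)$, because by (2) only doublon dissociation produces $\bar s_{n+1}$. With (10) this gives

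$$
\mathbb E\left[\|\alpha_{n+1}\|^2\mid\mathcal F_n\right]\le\|\alpha_n\|^2+1_I(n+1)\left(\theta^2\|\alpha_n\|^2+C\right).
$$

As $N\theta^2\le1$, we get $\mathbb E\|\alpha_n\|^2\le CN$. Doob's inequality gives $\mathbb P(\sup_n\|\alpha_n\|^2>HN)\le C/H$. Summing (9) over at most $2R$ steps proves the first claim.

*Smallness.* Split $(m-2R,m]$ into blocks $(n,n+\ell]$. Within a block $\chi_{n+k}=\mathcal L_k\chi_n$. Likewise $\alpha_{n+k}$ equals $\mathcal L_k\alpha_n$ plus a wave from the new sources. That wave has conditional mean square at most $C|I\cap(n,n+\ell]|$.

By (9)–(12), the conditional variance of the block increment of $Z$ is at most

$$
C\ell\theta^2\left(\beta_n\|\alpha_n\|^2+|I\cap(n,n+\ell]|\right),\qquad \beta_n=\kappa_n+\ell\theta^2(1+\|\chi_n\|_2^2).
$$

The hypotheses give $\mathbb E\beta_n\le\xi^{-c_1}$ for some $c_1>0$. Stop at the first block that starts with $\|\alpha_n\|^2>\xi^{c_1/2}N$. The stopped martingale has mean square at most $CN(\xi^{-c_1/2}\ln^2\xi+\xi^{-\delta})$. Stopping has probability at most $C\xi^{-c_1/2}$, and on that event we use Cauchy–Schwarz and the first claim. ∎

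### B. The outgoing wave

Write $\psi=\psi_m$. For $I=[x,y)$, let $\Omega_I=\prod_{n\in I}(e^{i\gamma}z_n^2\cos^2\theta)$. The doublon increments across $I$ are

$$
\Delta_I^+=\psi(d_y^+)-\Omega_I\psi(d_x^+),\qquad \Delta_I^-=\psi(d_{x-1}^-)-\Omega_I\psi(d_{y-1}^-).
$$

For $|I|\le\xi$, iterating (2) gives

$$
\begin{aligned}
\Delta_I^+&=\frac{\Omega_I}{\cos^2\theta}\sum_{n\in I}\Omega_{[x,n)}^{-1}\left[\eta\psi(s_n)-\sin^2\theta\,\psi(d_n^-)\right],\\
\Delta_I^-&=\frac1{\cos^2\theta}\sum_{n\in I}\Omega_{[x,n]}\left[\eta\psi(s_n)-\sin^2\theta\,\psi(d_n^+)\right].
\end{aligned}\tag{13}
$$

The first sum is η times a variable $Z$ of Lemma 6. So is the second, apart from its $d^+$ terms.

Divide Λ into blocks of length $N_0$, and divide each block dyadically. Define

$$
Y_m=\|\psi(d^+_{m+1})\|+\theta^2\sum_{x\in\Lambda}\|\psi(s_x)\|+\sum_{\text{block ends }x,\,\pm}\|\psi(d_x^\pm)\|+\theta\sum_{\text{dyadic }I,\,\pm}|I|^{1/2}\|\Delta_I^\pm\|.
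$$

We have $\theta^2\sum_I|I|\le C\ln^3\xi$. Lemma 6 and (8) therefore give $\mathbb EY_m^2\le\xi^{o(1)}$.

By Lemma 4(b), the part of $\chi_m$ with separation above $R/2$ is negligible. Lemma 1(a) and Duhamel's formula then show that

$$
u_m^t\chi_m-u^t\chi_m\ \text{ is negligible for }t\le\xi^2.\tag{14}
$$

Here and below, $\chi_m$ is restricted to the edges of Λ before $u$ is applied.

**Lemma 7.** *Uniformly in $F$ holomorphic on the closed disc with $|F|\le1$,*

$$
\|F(u)\chi_m\|_1\prec Y_m\Big(\int|F|^2d\nu\Big)^{1/2}+\text{negligible}.
$$

*In particular,*

$$
\|\chi_m\|_2^2\prec Y_m\big(1+\nu(\mathbb T)^{1/2}\big)+\text{negligible},\qquad \mathbb E\|\chi_m\|_2^2\le\xi^{o(1)}.\tag{15}
$$

*Proof.* Apply $1-u\wedge u$ to the fermionic part of ψ on Λ. By (2) and (3), the result is $\sum_{x\in\Lambda}J_x\bar s_x$ plus a boundary term, where

$$
J_x=z_x^2\left[(1+e^{i\gamma}\cos2\theta)\psi(s_x)+e^{i\gamma}\eta\big(\psi(d_x^+)+\psi(d_x^-)\big)\right].\tag{16}
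$$

The first coefficient is $O(\theta^2)$. **This is the only use of $\gamma\approx\pi$.**

The boundary term has one particle at the left end of Λ. If the other lies in the right half of Λ, the term itself is negligible by Lemma 4(b). Otherwise its free propagation to $e_m$ is negligible. Thus $\chi_m$ equals $\sum_x\chi^0(\bar s_x)J_x$, up to its doublon component and a negligible error.

Apply Lemma 2 to each $\psi(s_x)$ term separately. For the $d^+$ terms, fix a block starting at $x_0$. The binary expansion of $x-x_0$ expresses $\psi(d_x^+)$ through $\psi(d^+_{x_0})$ and the $\Delta_I^+$. Here $I$ runs over the left dyadic intervals whose right sibling $I'$ contains $x$. The row $\Delta_I^+$ then multiplies the source

$$
e^{i\gamma}\eta\sum_{x\in I'}z_x^2\,\Omega_{[\min I',x)}\,\bar s_x.
$$

Lemma 2 applies with $j=2$. The row $\psi(d^+_{x_0})$ multiplies the same type of source on the whole block.

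For $d^-$, expand from the right end of the block. After a common factor $\Omega_{I'}$ is removed, the coefficients are $z_x^2/\Omega_{[\min I',x]}$, and Lemma 2 applies with $j=0$. Every term has rank one, and summing their norms gives the first claim.

For (15), take $F=1$ and use $\|\chi_m\|_2^2\le\|\chi_m\|\,\|\chi_m\|_1$. The bound on the mean follows from (5), Cauchy–Schwarz, and the deterministic bound $\|\chi_m\|_2^2\le CR$. ∎

### C. Absence of resonances

Consider the wall positions $m_i=4iT_1$ for $1\le i\le\xi^{56\delta}$. By (15) and monotonicity, some $i$ satisfies $\mathbb E(g_{m_i}-g_{m_{i+1}})\le\xi^{-55\delta}$. Fix it, and put $L_0=m_i+2R$. Then $\xi^{1+\delta}\le L_0\le\xi^{1+93\delta}$.

**Lemma 8.** *$\mathbb E\kappa_n\le\xi^{-c}$ for $L_0-2R\le n\le L_0$.*

*Proof.* Write $\chi=\chi_n$, and take $\Lambda=(n-R,n]$. We use (14) to replace $u_n$ by $u$. For $\omega\in\mathbb T$ and $S\ge\ell$, define the frequency window

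$$
Q_{S,\omega}(w)=\frac{1/S}{1-(1-1/S)\bar\omega^2w^2}.
$$

Both $|Q_{S,\omega}|$ and $|1-Q_{S,\omega}|$ are at most one on the disc. By von Neumann's inequality, their values at $u$ are contractions.

Put $P_\omega=Q_{\ell,\omega}^{1/2}$. Its binomial series gives $\ell\int\|\phi^TP_\omega(u)\|^2d\omega\le C\ln\ell$ for unit φ. Parseval's identity, applied to $Q_{\ell,\omega}=P_\omega^2$, then gives

$$
\kappa_n\le C\ln\ell\,\sup_\omega\|uP_\omega(u)\chi\|^2+\text{negligible}.\tag{17}
$$

Split $\nu=\sum_b\nu_b$, where $d\nu_b=\xi^{-2}\mathcal P_b(w)\tau(\bar w)\,dw$. We classify the eigenvalues as follows.

- $\zeta_b$ is *sharp* if $1-|\zeta_b|\le\xi^{-3/2}$, and *broad* otherwise.
- A sharp eigenvalue is *heavy* if $\nu_b(\mathbb T)>\xi^{-3\delta}$, and *light* otherwise.

There are at most $\xi^{3\delta}\nu(\mathbb T)$ heavy eigenvalues. Put $\omega_b=\zeta_b/|\zeta_b|$ and $Q_b=Q_{T,\omega_b}$ for sharp $b$, and let $F_0=\prod_{\rm heavy}(1-Q_b)$. Telescoping gives

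$$
\|uP_\omega(u)\chi\|\le\|(P_\omega F_0)(u)\chi\|+\sum_{\rm heavy}\|uQ_b(u)\chi\|.\tag{18}
$$

*Step 1: the first term.* We have $|P_\omega(w)|^2\le C\min\{1,(\ell|w^2-\omega^2|)^{-1}\}$. A sharp kernel $\mathcal P_b$ has most of its mass within $1/T$ of $\omega_b$. So (5) gives

$$
\int|P_\omega|^2\tau(\bar w)\,dw\prec\xi^\delta,\qquad \sum_{\rm sharp}|P_\omega(\omega_b)|^2\prec\xi^\delta.
$$

A broad kernel at $w$ is at most $C\xi^{3/2}$ times its integral over the arc of length $\xi^{-3/2}$ around $w$. Hence $\sum_{\rm broad}\mathcal P_b\prec\xi^{3/2}$. The broad eigenvalues contribute $\prec\xi^{-1/2+\delta}$ to $\int|P_\omega F_0|^2d\nu$.

For sharp $b$, put $d=|w-\omega_b|$. Then $\mathcal P_b\le C\xi^{-3/2}d^{-2}$, and (5) gives

$$
\sum_{\rm sharp}\int\min(1,T^2d^2)\,d\nu_b\prec n_0\,\xi^{-7/2}T^2\prec\xi^{-1/2+72\delta}.
$$

For heavy $b$ we have $|F_0|^2\le C\min(1,T^2d^2)$. For light $b$, the function $P_\omega$ is $C\ell$-Lipschitz, so $|P_\omega|^2\le2|P_\omega(\omega_b)|^2+C\min(1,T^2d^2)$.

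Altogether $\int|P_\omega F_0|^2d\nu\prec\xi^{-2\delta}$. By Lemma 7, the first term of (18) is $\prec Y_n\xi^{-\delta}$ plus a negligible error, uniformly in ω.

*Step 2: heavy eigenvalues are isolated.* Let $\mathfrak h$ be the span of the edges whose position has the parity of $n+1$. It contains the range of χ. Let $\sigma(Q)$ be the second singular value of $Q(u)$ on $\mathfrak h$.

The eigenvalues of $\bar u$ come in pairs $\pm\lambda$, and each pair gives one eigenvalue of $\bar u^2$ on $\mathfrak h$. Write $|Q_{T,\omega}|^2$ as an integral of indicators of its level sets, and apply Lemma 1(b) with $k=2$. This gives, on $\mathfrak h\wedge\mathfrak h$,

$$
\mathbb E\|Q_{T,\omega}(\bar u)\wedge Q_{T,\omega}(\bar u)\|_2^2\le C(n_0/T)^2.
$$

The entries are holomorphic in $z_{n+1}$, so Jensen's inequality transfers the bound to $u$. Thus $\mathbb E\,\sigma(Q_{T,\omega})^4\le C(n_0/T)^2$.

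Call a sharp $b$ *bad* if $\sigma(Q_b)>\xi^{-8\delta}$. Then $\sigma(Q_{T,\omega})\ge c\xi^{-8\delta}$ whenever $|\omega-\omega_b|\le1/T$, because the ratio of the two windows is bounded on the disc. By (5), each such arc contains $\prec1$ of the sharp $\omega_b$. Hence

$$
\mathbb E\,\#\{\text{bad }b\}\le\xi^{32\delta+o(1)}n_0^2/T.
$$

Badness is invariant under the global rotation, and the rotation average of $\nu_b(\mathbb T)$ is $n_0/\xi^2$. The probability that some eigenvalue is both bad and heavy is therefore at most

$$
\xi^{3\delta}\,n_0\xi^{-2}\,\mathbb E\,\#\{\text{bad }b\}\le\xi^{-\delta+o(1)}.
$$

*Step 3: an isolated resonance would reflect.* Expand $Q_{T,\omega}$ in powers of $u^2$. The term $t=0$ is at most $1/T$, and the terms $t>T_1$ are negligible. Cauchy–Schwarz, Lemma 5 and the choice of $m_i$ give

$$
\mathbb E\sup_\omega\|\chi^T\mathsf TuQ_{T,\omega}(u)\chi\|\le\frac2T+C\left(\frac{T_1^2\,\xi^{-55\delta}}{T\xi}\right)^{1/2}\le\xi^{-9\delta}.
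$$

So the supremum is at most $\xi^{-8\delta}$ with probability at least $1-\xi^{-\delta}$.

By reciprocity, $X=\mathsf TuQ_b(u)$ is a complex symmetric contraction on $\mathfrak h$. Takagi's factorization gives $X=\lambda\phi\phi^T+X'$, with $0\le\lambda\le1$, $\|\phi\|=1$ and $\|X'\|\le\sigma(Q_b)$. Since $\|\chi\|\le1$,

$$
\lambda\|\phi^T\chi\|^2\le\|\chi^TX\chi\|+\sigma(Q_b),\qquad \|X\chi\|\le\lambda\|\phi^T\chi\|+\sigma(Q_b).
$$

Off the exceptional events, each heavy term in (18) is thus at most $C\xi^{-4\delta}$.

By Markov's inequality, $Y_n$ and $\nu(\mathbb T)$ are at most $\xi^{\delta/4}$ outside an event of probability $\xi^{-c}$. Then (18) is at most $\xi^{-\delta/2}$ for all ω. Since $\kappa_n\le1$, the claim follows from (17). ∎

### D. Small transmission at one scale

**Proposition 9.** *$\mathbb E\|\chi_{L_0}\|_2\le\xi^{-c}$.*

*Proof.* By Lemma 8 and (15), the second part of Lemma 6 applies at $m=L_0$. We bound the terms of $Y_m$ in turn, decreasing $c$ as needed.

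1. Lemma 6 and (13) give $\mathbb E\|\psi(s_x)\|\le\xi^{-c}$ and $\mathbb E\|\Delta_I^+\|\le\xi^{-c}\theta|I|^{1/2}$ in $(m-2R,m]$.
2. For $m-R<x\le m+1$, write $\psi(d_x^+)$ through $O(\ln^2\xi)$ increments $\Delta^+_I$ and through $\psi(d^+_{x-R})$. The latter has a coefficient of modulus $\cos^{2R}\theta$. Hence $\mathbb E\|\psi(d_x^+)\|\le\xi^{-c}$.
3. The second line of (13) now gives $\mathbb E\|\Delta_I^-\|\le\xi^{-c}\theta|I|^{1/2}$ in Λ.
4. Summing these increments from the wall, where $\psi(d_m^-)=0$, gives $\mathbb E\|\psi(d_x^-)\|\le\xi^{-c}$ in Λ.

Thus $\mathbb EY_m\le\xi^{-c}$. Take square roots in (15), and use Cauchy–Schwarz and (5). ∎

### E. All scales and all times

Define

$$
a(L)=\mathbb E\|\Pi_LG_L\mathcal I^{L/4}\|_2^{1/4}.
$$

The columns of $\mathcal I^{L_0/4}$ that are not in $\mathcal I^R$ have separation at least $R$. Lemma 4(b) and Proposition 9 therefore give $a(L_0)\le\xi^{-c}$.

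**Lemma 10.** *Let $A=[l,m]$, $n=m-L$ and $|A|\le7L$. Let the columns of $\mathcal A$ be configurations with both positions in $[l,n-L/4]$. Then*

$$
\mathbb E\|\Pi_mG_A\mathcal A\|_2^{1/4}\le C\,a(L)\,\mathbb E\|\Pi_{n-1}G_{[l,n-1]}\mathcal A\|_2^{1/4}+CL^Ce^{-cL/\xi}.
$$

*The constants do not depend on θ or $L$.*

*Proof.* Let $G'=G_{A\setminus\{n\}}$, let $\mathsf J$ project on configurations with a particle at $n$, and put $\mathsf V=U_A\mathsf J$. The resolvent identity gives

$$
\Pi_mG_A\mathcal A=\Pi_mG'\,\mathsf VG_A\mathcal A,\qquad \mathsf JG_A\mathcal A=(1-\mathsf JG'\mathsf V)^{-1}B,
$$

where $B=\Pi_{n-1}G_{[l,n-1]}\mathcal A$. By (7), $\mathsf JG'\mathsf V$ is a contraction. It is a polynomial in $z_n$ without constant term.

Split the configurations in the range of $\mathsf V$ into three classes.

1. The first class consists of the columns of $\mathcal I^{L/4}$, translated to $[n+1,m]$. On it, $\Pi_mG'$ is the transmission matrix that defines $a(L)$, and it is independent of $B$. Write $\mathsf V=z_n\mathsf V_1+z_n^2\mathsf V_2$ and apply Lemma 4(a) to the average over $z_n$. This gives the main term.
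2. The second class consists of the remaining configurations with separation at least $L/4$. On it, $\mathsf VG_A\mathcal A$ is exponentially small by Lemma 4(b).
3. In every other configuration, either both particles are left of $n$, or they are on opposite sides and close to $n$. In the first case $\Pi_mG'$ vanishes. In the second the evolution is free, and $\Pi_mG'$ is exponentially small.

Cauchy–Schwarz and Lemma 4(a) bound the last two classes by the error term. ∎

Apply Lemma 10 to $[1,2L+1]$ with $\mathcal A=\mathcal I^{(2L+1)/4}$. Remove the columns outside $\mathcal I^{L/4}$ by Lemma 4(b). This gives

$$
a(2L+1)\le C_0\,a(L)^2+CL^Ce^{-cL/\xi}.
$$

Let $L_{k+1}=2L_k+1$. Since $L_k/\xi\ge2^k\xi^\delta$, induction gives $C_0\,a(L_k)\le\frac12e^{-2^k}$.

*Proof of the Theorem.* We use the two-box method [17]. Choose $\delta\le\epsilon/100$. For $D<10L_0$ the bound (4) is trivial. Otherwise take the largest $k$ with $10L_k\le D$, and write $L=L_k$.

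Assign a set $A$ to each $\mathbf y\in\{s_0,\mathbf x\}$.

- If $\mathbf y$ has separation at most $L$, take the interval of radius $3L$ around its outermost particle.
- Otherwise take two intervals of radius $L/3$, one around each particle, and keep the sector with one particle in each.

In both cases

$$
\mathbb E\|\Pi_{\rm out}G_A\mathbf y\|^{1/4}\le Ce^{-2^k}.\tag{19}
$$

In the first case this follows from Lemma 10, its mirror image and (8). In the second case the evolution is free, and Lemma 4(b) applies.

Put $\phi_w=\Pi_{\rm out}(1-\bar wU_A)^{-1}\mathbf y$. Let $B_{\mathbf y}$ consist of the $w\in\mathbb T$ that are eigenvalues of $U_A$ or satisfy $\|\phi_w\|>e^{-2^k}$. Since $\phi_w$ is rational of degree $O(L^2)$, this set is a union of $O(L^2)$ arcs and points. Rotation and (19) give $\mathbb E|B_{\mathbf y}|\le Ce^{-3\cdot2^k/4}$.

Rotating the phases in the interval around the outermost particle of $\mathbf x$ rotates $B_{\mathbf x}$ and leaves $B_{s_0}$ fixed. Hence

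$$
\mathbb P(B_{\mathbf x}\cap B_{s_0}\ne\emptyset)\le CL^2e^{-3\cdot2^k/4}.
$$

Let $\mathsf E$ be the spectral measure of $U$ on the infinite chain. On the box, $U=U_A+U\Pi_{\rm out}$. It follows that $\mathsf E(dw)\mathbf y=\mathsf E(dw)\phi_w$ outside $B_{\mathbf y}$.

There are $O(L)$ outgoing configurations, and each entry of $\mathsf E$ has total variation at most one. So $\langle\mathbf x,\mathsf E(\cdot)s_0\rangle$ has total variation at most $CLe^{-2^k}$ outside $B_{\mathbf x}$, and likewise outside $B_{s_0}$. If the two sets are disjoint, this bounds $|\langle\mathbf x,U^ts_0\rangle|$ for all $t$. Since $2^k\ge cD/L_0$, we obtain (4).

To bound $\xi_2$, use normalization for $D\le\xi_1^{1+\epsilon}\ln^2\xi_1$ and sum (4) over larger $D$. This gives $\xi_2\le C\xi_1^{1+\epsilon}\ln^2\xi_1$ for every $\epsilon>0$.

For the lower bound, take $t=\lfloor\xi\rfloor$. Exactly one path reaches the positions $(-t,t)$. Its amplitude has modulus $\cos2\theta\cos^{2t-2}\theta\ge c$, so $\xi_2\ge c\xi_1$. ∎

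## V. Conclusion and outlook

At γ = π the two walks are exponentially localized for all times, and $\xi_2=\xi_1^{1+o(1)}$. The fitted exponent 1.2 of Ref. [8] is therefore not the asymptotic one. The hidden symmetry suspected there is the agreement of the contact amplitudes (2) and (3).

The theorem is asymptotic and does not conflict with the data at $\xi_1\lesssim81$. It allows a large constant or logarithmic enhancement. Its upper bound covers the saturated width, while its lower bound concerns the largest width reached in time.

For fixed $\gamma\ne0,\pi$, the first coefficient in (16) is of order one and the proof does not apply. This is consistent with the observed maxima away from π, but we have not proved that they persist. The exponent at those values of γ, and whether $\xi_2/\xi_1$ stays bounded at γ = π, are left open here.
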